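\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cosech}{cosech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\kk}{\mathbf k}
\newcommand{\ww}{\mathbf w}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\II}{\mathit{II}}
\newcommand{\hp}[2]{(\!(#1,#2)\!)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

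\title[Isoparametric Hypersurfaces in Damek--Ricci Spaces]{A M\"unzner Theorem for Damek--Ricci Spaces and the Classification of Isoparametric Hypersurfaces for Two-Dimensional Center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study isoparametric functions on Damek--Ricci spaces without any assumption on their algebraic form. We prove that the level sets are either horospheres or tubes about a single minimal submanifold, and that the mean curvature of the tubes is given by one of two explicit formulae. The second formula can occur only when the center has odd dimension. When the center has dimension two, we classify all isoparametric functions, with focal varieties of arbitrary codimension: their level sets are exactly the hypersurfaces found by D\'iaz-Ramos and Dom\'inguez-V\'azquez and by Csik\'os and Horv\'ath. This covers an infinite family of non-symmetric spaces, including the one of dimension $7$.
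\end{abstract}
\maketitle

\section{Introduction}

A hypersurface is isoparametric if it and the parallel hypersurfaces close to it have constant mean curvature. In real hyperbolic spaces, such hypersurfaces were determined by \'E.~Cartan \cite{Cartan}. In spheres, the classification rests on the structure theory of H.-F.~M\"unzner \cite{Munzner}, which shows in particular that the mean curvatures in an isoparametric family are given by one of a few explicit functions of the distance from a focal variety.

J.~C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, and V.~Sanmart\'in-L\'opez \cite{DDS} classified the isoparametric hypersurfaces of $\C\mathbf H^k$. The complex hyperbolic spaces are the Damek--Ricci spaces with one-dimensional center. Most Damek--Ricci spaces are not symmetric, although all of them are harmonic \cite{DR}. The smallest non-symmetric one has dimension $7$, and its center has dimension $2$.

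D\'iaz-Ramos and Dom\'inguez-V\'azquez \cite{DD} showed that in every Damek--Ricci space, the tubes about certain subgroups are isoparametric. B.~Csik\'os and M.~Horv\'ath \cite{CH1} added the sphere-like hypersurfaces. In \cite{CH2}, they classified the isoparametric functions of the form $G/t$, where $G$ is a polynomial on the half-space model, and obtained further examples. They pointed out that a full classification had not been reached, and that the tubes about $\R\mathbf H^k$ in $\C\mathbf H^k$ lie outside their list.

In this paper, the algebraic hypothesis is dropped. Main Theorem \ref{thm:A} is an analogue of M\"unzner's result, valid in every Damek--Ricci space. Apart from horospheres, there are only two types of isoparametric families. The first has the mean curvatures of the examples in \cite{CH2}, and the second generalizes those of the tubes about $\R\mathbf H^k$. Main Theorem \ref{thm:B} shows that the list of \cite{CH2} is complete whenever the center has dimension $2$. We know of no earlier classification in a non-symmetric Damek--Ricci space. We do not obtain a classification for centers of dimension at least $3$.

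Several known ideas enter the proofs. We prolong geodesics beyond the boundary of the model, as in \cite{CH1}. Cartan's identity is replaced by the absence of logarithms in an asymptotic expansion of eigenfunctions, a type of condition familiar from the work of J.~J.~Duistermaat and F.~A.~Gr\"unbaum \cite{DG}. We enlarge symmetry groups by taking limits along semi-algebraic curves, in the manner of Y.~Peterzil and C.~Steinhorn \cite{PS}. Lifting to an indefinite space and studying Jordan blocks is the strategy of \cite{DDS}. In our case the index is higher, and the lifted family is not isoparametric.

Section \ref{sec:prel} contains the preliminaries and a formula for the volume density of tubes. In Section \ref{sec:density}, we state the main theorems and locate the zeros of the density. Main Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:deg} and \ref{sec:two}, respectively. Section \ref{sec:misc} shows that the list of \cite{CH2} is not complete if the center has dimension $3$ or $7$.

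\section{Preliminaries}\label{sec:prel}

\subsection{Isoparametric functions}
A non-constant smooth function $F$ is \emph{isoparametric} if $\Delta F=a\circ F$ and $|\nabla F|^2=b\circ F$ with $a$ continuous and $b$ of class $\mathcal C^2$. Its singular level sets are called \emph{focal varieties}. By Q.~M.~Wang \cite{Wang} (see also \cite{GT}), on a connected complete manifold the focal varieties are smooth submanifolds, and the regular level sets are tubes about them. Along a geodesic normal to the level sets, $F''=b'(F)/2$. All isoparametric functions below are defined on the whole space.

\subsection{Damek--Ricci spaces}
We use the notation of \cite{CH2}. The Lie algebra is $\mathfrak s=\mathfrak n\oplus\R\mathbf a$ with $\mathfrak n=\mathfrak v\oplus\mathfrak z$, where $\mathfrak v$ is a Clifford module over $\mathfrak z$ and $\langle[v,w],z\rangle=\langle J_zv,w\rangle$. We assume that $n=\dim\mathfrak v$ and $m=\dim\mathfrak z$ are positive, and put $Q=m+n/2$. The group $S$ is the half-space $t>0$ of points $(v,z,t)$, with product
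\[
(v_1,z_1,t_1)(v_2,z_2,t_2)=\bigl(v_1+\sqrt{t_1}v_2,\ z_1+t_1z_2+\tfrac12\sqrt{t_1}[v_1,v_2],\ t_1t_2\bigr).
\]
The fields $\sqrt t\,D_i$, $t\partial_{z_\alpha}$, $t\partial_t$, where $D_i=\partial_{\mathbf e_i}-\frac12\partial_{[\mathbf e_i,v]}$, form a left invariant orthonormal frame.

We need the following facts from \cite[Chapter 4]{BTV}. The space $S$ is a Hadamard manifold. Its geodesic spheres have volume density $\theta(r)=2^{n+m}\sinh^{n+m}\frac r2\cosh^m\frac r2$, and its Busemann functions have Laplacian $Q$. Along a geodesic, the squared lengths of the $\mathfrak v$- and $\mathfrak z$-components of the velocity are constant multiples of $t$ and $t^2$, respectively.

\subsection{Siegel coordinates}
An element $a=(a_0,a_z)$ of $\V=\R\oplus\mathfrak z$ acts on $\mathfrak v$ as $a_0+J_{a_z}$. Put $\bar a=(a_0,-a_z)$ and $a^{-1}=\bar a/|a|^2$, and define $B\colon\mathfrak v\times\mathfrak v\to\V$ by $\langle B(v,w),a\rangle=\langle av,w\rangle$. We use the coordinates
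\[
u=v/\sqrt2\in\mathfrak v,\qquad q=(t+|v|^2/4,\,z)\in\V,\qquad\text{so that}\quad 2t=2q_0-|u|^2.
\]
For $y=(u,q)$ and $y'=(u',q')$, the distance formula of \cite{CH1} becomes
\begin{equation}\label{eq:dist}
\cosh^2\frac{d(y,y')}2=\frac{|\tau(y,y')|^2}{4tt'},\qquad \tau(y,y')=q+\bar q'-B(u',u).
\end{equation}
Left translations are affine maps of $\mathfrak v\oplus\V$, and they multiply $\tau$ and $t$ by the same positive number. They act simply transitively both on $S$ and on $S^*=\{t<0\}$. Hence we may compute at the points $o_\epsilon=(0,\epsilon/2)$, $\epsilon=\pm1$, and transport all definitions by left translations. The metric at $o_1$ is $4(|X_u|^2+|X_q|^2)$.

For a covector $\pi=(\pi_u,\pi_q)$ at $o_\epsilon$, put $|\pi|^2=|\pi_q|^2+\epsilon|\pi_u|^2$ and
\[
\ww=\epsilon-\pi_q,\qquad V=\ww^{-1}\pi_u,\qquad E(\pi)=(V,\ \ww^{-1}-\epsilon/2).
\]
This is the Cayley transform of \cite{CDKR}. Let $P$ be a submanifold through $o_\epsilon$, and let $\II$ be its second fundamental form with respect to the flat affine structure. For $\pi$ conormal to $P$, define a quadratic form on the tangent space of $P$ by
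\begin{equation}\label{eq:H}
\cH_\pi(X)=\epsilon|X_u|^2+|\ww|^2\,|X_q-B(V,X_u)|^2-\pi(\II(X,X)).
\end{equation}

\begin{lemma}\label{lem:H}
The restriction of $E$ to the conormal bundle of $P$ is a local diffeomorphism at $\pi$ if and only if $\cH_\pi$ is non-degenerate. Suppose $P\subset S$ has codimension $c$, let $\nu$ be a unit conormal, and put $\sigma=\tanh\frac r2$. Then $r\mapsto E(\sigma\nu)$ is a unit speed normal geodesic, and the volume density of the tubes along it is a constant multiple of
\begin{equation}\label{eq:density}
\cosh^{2Q}\tfrac r2\cdot\sigma^{c-1}\det\cH_{\sigma\nu},
\end{equation}
where the determinant is taken with respect to $\cH_0$.
\end{lemma}
\begin{proof}
For $x=E(\pi)$ and $y=o_\epsilon+X$, direct substitution gives $2t(x)=\epsilon(1-|\pi|^2)/|\ww|^2$ and
\[
|\ww|^2|\tau(y,x)|^2-2\epsilon t(y)=-2\pi(X)+\epsilon|X_u|^2+|\ww|^2|X_q-B(V,X_u)|^2.
\]
Thus the conormal bundle parameterizes the critical points of the functions $y\mapsto\log|\tau(y,x)^2/t(y)|$ on $P$, where $\tau^2$ stands for $|\tau|^2$, and the Hessian at such a point is $2\cH_\pi$. This proves the first claim.

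If $\epsilon=1$, then \eqref{eq:dist} shows that $x$ lies in the direction $\pi$, at the distance $r$ given by $\tanh\frac r2=|\pi|$. The Hessian of $d(x,\cdot)|_P$ is $2\cH_\pi/\tanh\frac r2$. By the constancy of the Wronskian of Jacobi tensors, the density of the tubes is $\theta(r)$ times the determinant of this Hessian.
\end{proof}

If $\pi_q\ne0$, put $\tau_\pi X=X_q+B(\pi_q^{-1}\pi_u,X_u)$ for $X$ tangent to $P$. The values of $\tau_\pi$ are orthogonal to $\pi_q$, so $\rk\tau_\pi\le m$. As $\sigma\to\pm\infty$, we have
\begin{equation}\label{eq:asy}
\cH_{\sigma\pi}(X)=\sigma^2|\pi_q|^2|\tau_\pi X|^2+O(\sigma),\qquad
\cH_{\sigma\pi}(X)=-\sigma\pi(\II(X,X))+O(1)\ \text{ on }\ker\tau_\pi .
\end{equation}

Let $\nu$ be a unit covector at $y\in S$ with $\nu_q\neq0$. Then $y'=\lim_{\sigma\to\infty}E(\sigma\nu)$ lies in $S^*$, and it is characterized by
\begin{equation}\label{eq:Legendre}
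\tau(y,y')=0,\qquad \nu=\langle a,d_y\tau\rangle\ \text{ for some }a\in\V.
\end{equation}
Moreover, $\tau_\nu$ is the restriction of $d_y\tau$. Put $\nu'=\langle a,d_{y'}\tau\rangle$. The map $(y,\nu)\mapsto(y',\nu')$ is birational and satisfies $\nu(dy)+\nu'(dy')=0$, so near generic points it sends conormal bundles to conormal bundles. For a suitable unit multiple $\pi$ of $\nu'$, we have $E(\sigma\nu)=E(\pi/\sigma)$. Indeed, for $y=o_1$ both curves lie in $\C\nu_u\oplus\C$, where $\C\subset\V$ contains $1$ and $\nu_q$. There they are the real projective line $[(1,0,\frac12)+\sigma(-\nu_q,\nu_u,\frac12\nu_q)]$.

\subsection{The known examples}
The level sets of the functions classified in \cite{CH2} are parallel horospheres, or tubes about left translates of
\begin{equation}\label{eq:known}
\{u\in\mathfrak u\}\cap S\qquad\text{or}\qquad\{u\in\mathfrak v_-,\ q=\tfrac12\}\cap S.
\end{equation}
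Here $\mathfrak u$ is a proper linear subspace of $\mathfrak v$, and $\mathfrak v_-$ is a Clifford submodule. The first family is that of \cite{DD}. The second contains the geodesic spheres, which correspond to $\mathfrak v_-=0$.

\section{The volume density of an isoparametric family}\label{sec:density}

\begin{maintheorem}\label{thm:A}
Let $F$ be an isoparametric function on a Damek--Ricci space $S$. Then either the components of its level sets are parallel horospheres, or they are a closed connected minimal submanifold $\Sigma$ and the components of the tubes about $\Sigma$. In the second case, the normal exponential map of $\Sigma$ is a diffeomorphism onto $S$. Let $c$ be the codimension of $\Sigma$, and let $h(r)$ be the trace of the shape operator of the tube of radius $r$ with respect to the inner normal. Then one of the following holds:
\begin{enumerate}[label=\emph{(\Roman*)}]
\item $h(r)=Q\coth r+(c-1-Q)\cosech r$, and either $1\le c\le n$ or $c=n+m+1$;
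\item $h(r)=(c-1)\coth r+\frac{m+1}2\tanh r$, the number $m$ is odd, and $c=\frac{n+m+1}2$.
\end{enumerate}
\end{maintheorem}

Every value of $c$ allowed in (I) is realized by \eqref{eq:known}. Type (II) is realized by $\R\mathbf H^k\subset\C\mathbf H^k$.

\begin{maintheorem}\label{thm:B}
Assume $m=2$. Then the components of the level sets of any isoparametric function on $S$ are parallel horospheres, or they are a left translate of one of the submanifolds \eqref{eq:known} and the components of the tubes about it.
\end{maintheorem}

Let $M$ be a component of a regular level set of $F$, and let $\rho$ be the signed distance from $M$, defined near $M$. As $\Delta\rho$ is a function of $\rho$, the volume density $\Theta(r)$ of the parallel hypersurfaces is the same along all normal geodesics. By Lemma \ref{lem:H}, it is a rational function of $e^r$.

\begin{lemma}\label{lem:poles}
The function $\Theta$ is entire.
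\end{lemma}
\begin{proof}
The form $\cH_{\sigma\nu}$ is a polynomial in $\sigma$ if $\nu_u=0$ or $\nu_z=0$. Otherwise its poles lie at the two non-real roots of $|1-\sigma\nu_q|^2=1-2\sigma\nu_0+\sigma^2|\nu_q|^2$.

Suppose that $\det\cH_{\sigma\nu}$ has a pole. Then $\nu_0$, $|\nu_z|\neq0$ and $|\nu_u|\ne0$ are constant on $M$. Along the normal geodesics, $t$ is proportional to $(1-\sigma^2)/|1-\sigma\nu_q|^2$. Hence
\[
k=t\partial_t\rho,\qquad l_1=t\sum(D_i\rho)^2,\qquad l_2=t^2|\partial_z\rho|^2
\]
are functions of $\rho$, and $l_1,l_2>0$. The conservation laws along geodesics give $l_1'=kl_1$ and $l_2'=2kl_2$. Since $t\partial_t$ commutes with $D_i$ and $\partial_z$, we also have $kl_1'=(1+2k')l_1$ and $kl_2'=(2+2k')l_2$. Therefore $k^2=1+2k'=1+k'$, so $k^2=1$. This contradicts $k^2+l_1+l_2=1$.

Thus $\det\cH_{\sigma\nu}$ is a polynomial. The coefficient of $\sigma^2$ in $\cH_{\sigma\nu}$ at infinity has rank at most $m$. This follows from \eqref{eq:asy} if $\nu_q\neq0$, and from \eqref{eq:H} if $\nu_q=0$. So the degree of the determinant is at most $n+2m=2Q$, and \eqref{eq:density} is entire.
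\end{proof}

\begin{lemma}\label{lem:WKB}
The function $U_\Theta=(\sqrt\Theta)''/\sqrt\Theta-Q^2/4$ is the derivative of a rational function of $e^r$.
\end{lemma}
\begin{proof}
The analogous function $U_\theta$ is a linear combination of $\sinh^{-2}\frac r2$ and $\cosh^{-2}\frac r2$. So $-U_\theta=2c_1'$ for a function $c_1$ which is rational in $e^r$. Put
\[
\Phi_\lambda(r)=e^{-\lambda r}\theta(r)^{-1/2}\bigl(1+c_1(r)/\lambda\bigr),\qquad L_\lambda=\Delta+Q^2/4-\lambda^2.
\]
Regarding $\Phi_\lambda$ as a radial function, we have $L_\lambda\Phi_\lambda=e^{-\lambda r}O(1/\lambda)$ away from the center.

Fix a normal geodesic $\gamma$ starting at $y_0\in M$, and a cutoff function $\chi$ equal to $1$ near $y_0$. For $x$ close to $\gamma(r)$ with $r>0$ small, Laplace's method gives an expansion
\[
\int_M\Phi_\lambda(d(x,y))\chi(y)\,dy=C\lambda^{-(n+m)/2}e^{-\lambda\rho}\,\Theta(\rho)^{-1/2}\bigl(1+b_1(x)/\lambda+\cdots\bigr)
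\]
as $\lambda\to+\infty$, which may be differentiated term by term. Applying $L_\lambda$ and comparing the leading terms, we obtain $2\frac d{dr}b_1(\gamma(r))=-U_\Theta(r)$.

The value $b_1(\gamma(r))$ is a universal polynomial in $c_1(r)$, in the $y$-derivatives of $d(\gamma(r),y)$ and $\log\theta(d(\gamma(r),y))$ at $y_0$, and in the inverse Hessian of $d(\gamma(r),\cdot)|_M$. All these are rational in $e^r$ by \eqref{eq:dist} and Lemma \ref{lem:H}.
\end{proof}

Write $\Theta(r)=Ce^{\kappa r}\prod_j\sinh^{b_j}\frac{r-r_j}2$, where the zeros $r_j$ are distinct modulo $2\pi i$. By Lemma \ref{lem:WKB}, the finite limits of $U_\Theta$ at $\pm\infty$ vanish, so $(\kappa\pm\frac12\sum b_j)^2=Q^2$. Hence either $\Theta=e^{\pm Qr}$, or $\kappa=0$ and $\Theta$ has zeros. The residues of $U_\Theta$ vanish as well. In the second case, this means that
\begin{equation}\label{eq:Cartan}
\sum_{l\ne j}b_l\coth\frac{r_j-r_l}2=0\qquad\text{for every }j.
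\end{equation}
Apply \eqref{eq:Cartan} to a zero with maximal real part, and take real parts. It follows that all zeros have the same real part $r_*$. Consequently, $\Theta$ is even or odd about $r_*$.

\begin{proposition}\label{prop:Sigma}
Either the components of the level sets of $F$ are parallel horospheres, or they are a closed connected minimal submanifold $\Sigma$ and the components of its tubes. In the second case, the normal exponential map of $\Sigma$ is a diffeomorphism. Furthermore, $p(\sigma)=\det\cH_{\sigma\nu}$ is an even polynomial independent of the unit conormal $\nu$, and $\cH_{\sigma\nu}$ is positive definite for all real $\sigma$.
\end{proposition}
\begin{proof}
If $F$ has a focal variety, let $\Sigma$ be one of its components. Then $\Theta$ is, up to a shift and a constant factor, the density of the tubes about $\Sigma$ in every direction. Replacing $\nu$ by $-\nu$ shows that $p$ is even. So $\Theta$ has zeros, and $\Sigma$ corresponds to $r=r_*$. If $F$ has no critical points and $\Theta$ has zeros, let $\Sigma$ be the parallel hypersurface of $M$ at distance $r_*$.

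In both cases, $p$ is an even polynomial with only imaginary roots. Evenness implies that $\Sigma$ is minimal. By continuity, $\cH_{\sigma\nu}>0$ for all real $\sigma$. In particular, $\II$ is uniformly bounded. By compactness, the inverse of the differential of the normal exponential map is then bounded on each solid tube. So this map is a covering of $S$, hence a diffeomorphism. The equation $F''=b'(F)/2$ shows that $F$ is constant on the components of the tubes.

In the remaining case, $F$ has no critical points. Then $\rho$ is defined globally, and we may assume $\Delta\rho=Q$. Let $\gamma$ be a gradient line of $\rho$ with $\rho(\gamma(0))=0$. The Busemann function $\lim_{s\to\infty}\bigl(d(\cdot,\gamma(-s))-s\bigr)$ is at least $\rho$, with equality on $\gamma$, and it has Laplacian $Q$. By the maximum principle, it equals $\rho$.
\end{proof}

\section{Degeneration to a subgroup}\label{sec:deg}

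Let $\Sigma$ be as in Proposition \ref{prop:Sigma}, and assume $d=\dim\Sigma>0$. Let $\psi$ be the even solution of $\psi''+h\psi'=\psi$ with $\psi(0)=1$. It is strictly increasing for $r>0$. The function $f=\psi(d(\cdot,\Sigma))$ is isoparametric and satisfies $\Delta f=f$. Hence $f$ and $\Sigma$ are real analytic.

\begin{lemma}\label{lem:flat}
If $\nu_z=0$ for all conormals $\nu$, then $\Sigma$ is a left translate of $\{u\in\mathfrak u\}\cap S$ for a subspace $\mathfrak u$.
\end{lemma}
\begin{proof}
The subspace $\mathfrak z$ is everywhere tangent to $\Sigma$, so $\cH_{\sigma\nu}(X)=(1-\sigma\nu_0)^2|X|^2$ for $X\in\mathfrak z$. Positivity forces $\nu_0=0$. Thus $\Sigma$ is the preimage of a submanifold of $\mathfrak v$, and $p(\sigma)=\det(1-\sigma A_\nu)$, where $A_\nu$ is the Euclidean shape operator of that submanifold. As $p$ has no real roots, $A_\nu=0$.
\end{proof}

\begin{lemma}\label{lem:ruled}
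If $\nu_q\neq0$, then $\ker\tau_\nu\ne0$, and $\nu\circ\II$ vanishes on $\ker\tau_\nu$.
\end{lemma}
\begin{proof}
The second statement follows from \eqref{eq:asy} and positivity.

Suppose that $\tau_\nu$ is injective. Then $d\le m$ and $\deg p=2d$. If some tangent vector $X$ has $X_u\neq0$, choose $V$ with $B(V,X_u)=X_q$. Choose $a\ne0$ orthogonal to $Y_q-B(V,Y_u)$ for all tangent vectors $Y$. Then $\tilde\nu=(-aV,a)$ is conormal and $\tau_{\tilde\nu}X=0$, so $\deg p<2d$ by \eqref{eq:asy}. If all tangent vectors lie in $\V$, a conormal in $\mathfrak v$ gives $\deg p\le d$. Both conclusions are contradictions.
\end{proof}

\begin{lemma}\label{lem:curve}
Assume that $\nu_z\not\equiv0$. Then $\Sigma$ contains a semi-algebraic curve $y(s)$, $0<s<1$, such that $t(y(s))\to0$ as $s\to0$ and all jets of $\Sigma$ at $y(s)$ are semi-algebraic in $s$.
\end{lemma}
\begin{proof}
Near a generic $(y,\nu)$, the correspondence \eqref{eq:Legendre} identifies the conormal bundle of $\Sigma$ with that of a submanifold $\Sigma'\subset S^*$. We may assume $y'=o_{-1}$. Let $T'$ and $N'$ be the tangent and conormal spaces of $\Sigma'$ at this point. The point corresponding to $\pi\in N'$ is
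\[
y(\pi)=(-\pi_q^{-1}\pi_u,\tfrac12),\qquad\text{and}\qquad 2t(y(\pi))=|\pi|^2/|\pi_q|^2.
\]

The map $\pi\mapsto y(\pi)$ is not constant. To see this, take $0\ne X\in\ker\tau_\nu$. By Lemma \ref{lem:ruled}, there is $\dot a\in\V$ with $\langle\dot a,\tau_\nu Y\rangle=-\nu(\II(X,Y))$ for all tangent vectors $Y$. Then $(X,\langle\dot a,d_y\tau\rangle)$ is tangent to the conormal bundle of $\Sigma$ and does not move $y'$.

Suppose that $|\pi|^2$ is positive definite on $N'$. Then the form $\cH_0$ of $\Sigma'$ is non-degenerate, with positive index $m+1-\dim N'$. Let $\pi$ be the unit covector with $E(\sigma\nu)=E(\pi/\sigma)$. Since $p$ has no real roots, Lemma \ref{lem:H} shows that $\cH_{\sigma\pi}$ is non-degenerate for all $\sigma\ge0$. Now \eqref{eq:asy} gives $\rk\tau_\pi\le m+1-\dim N'$. The covectors $\langle a,\tau_\pi\rangle$ with $a\perp\tau_\pi T'$ therefore fill $N'$. They all have the same point $y(\pi)$, which is a contradiction.

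Hence $N'$ contains a segment from $\pi$ to a non-zero null covector, with $|\cdot|^2>0$ on its interior. By analyticity, \eqref{eq:Legendre} maps a neighborhood of the open segment in the conormal bundle of $\Sigma'$ into the conormal bundle of $\Sigma$. The jets of the former bundle are polynomial along the segment, and the correspondence is birational. So the image of the segment under $\pi\mapsto y(\pi)$ is the required curve.
\end{proof}

\begin{lemma}\label{lem:subgroup}
Some subgroup with Lie algebra $\R\mathbf a\oplus\mathfrak v_1\oplus\mathfrak z_1$, where $\mathfrak v_1\le\mathfrak v$ and $\mathfrak z_1\le\mathfrak z$, has the same codimension and the same polynomial $p$ as $\Sigma$.
\end{lemma}
\begin{proof}
Consider all submanifolds as in Proposition \ref{prop:Sigma} with the given $c$ and $p$. For any sequence of them passing through $o_1$, the functions $f$ have a smoothly convergent subsequence, by elliptic estimates. The limit satisfies the same two equations, so it belongs to a submanifold of the same class. Choose $\Sigma$ in this class so that the connected group $H$ of left translations preserving it has maximal dimension.

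\emph{Step 1: $\mathfrak h\not\subset\mathfrak n$ for every such maximal $\Sigma$.} Suppose that $\mathfrak h\subset\mathfrak n$. By Lemma \ref{lem:flat}, $\nu_z\not\equiv0$. Take the curve of Lemma \ref{lem:curve}, and put $f_s=f\circ L_{y(s)}$. The Taylor coefficients of $f_s$ at $o_1$ are bounded semi-algebraic functions of $s$. Hence they converge as $s\to0$, and their derivatives are $o(1/s)$. Thus $f_s$ converges to some $f_0$.

Let elements of $\mathfrak s$ act as right invariant vector fields. Then $\mathfrak h_s=\Ad(y(s))^{-1}\mathfrak h$ annihilates $f_s$, and $\partial_sf_s=\xi_sf_s$ with $\xi_s=y^{-1}\dot y$. The $\mathbf a$-component of $\xi_s$ is $\dot t/t\geq C/s$ with $C>0$. Let $\eta_s$ be the unit vector in the direction of the component of $\xi_s$ orthogonal to $\mathfrak h_s\subset\mathfrak n$. Then all Taylor coefficients of $\eta_sf_s$ tend to $0$. Along a subsequence, $\lim(\mathfrak h_s\oplus\R\eta_s)$ annihilates the analytic function $f_0$. This contradicts maximality.

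\emph{Step 2: $\Sigma$ is an orbit of $H$.} After a translation, $\mathbf a\in\mathfrak h$. Every element of $\mathfrak h\cap(\mathbf a+\mathfrak n)$ is conjugate to $\mathbf a$ under $H$. Suppose that $y_k\in\Sigma$ diverges modulo $H$. Then the sets $\Ad(y_k)^{-1}\mathfrak h\cap(\mathbf a+\mathfrak n)$ go to infinity. So a limit of $f\circ L_{y_k}$ is invariant under a subalgebra of $\mathfrak n$ of dimension $\dim\mathfrak h$, contrary to Step 1. Therefore $H\backslash\Sigma$ is a closed manifold. Both $\Sigma$ and $H$ are contractible, so this manifold is a point.

\emph{Step 3.} We may now assume $\Sigma=H$. Let $\alpha$ be the squared length of the projection of $\mathbf a$ to $\mathfrak h$, and put $2\delta=\dim(\mathfrak h\cap\mathfrak n)+\dim(\mathfrak h\cap\mathfrak z)$. The intrinsic Laplacian of the homomorphism $\log t$ on $H$ is $-\alpha\delta$. The Hessian of $\log t$ on $S$ is $-\ad\mathbf a$, so by minimality the same Laplacian is at most $-\delta-(1-\alpha)/2$. Hence $\alpha=1$. Thus $\mathbf a\in\mathfrak h$, and $\mathfrak h$ has the stated form.
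\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:A}]
We use Proposition \ref{prop:Sigma}. By \eqref{eq:density}, the formula in (I) is equivalent to $p=1$, which holds if $\Sigma$ is a point. Otherwise, we may replace $\Sigma$ by the subgroup of Lemma \ref{lem:subgroup}. It is affine in Siegel coordinates, so $\II=0$. Let $\mathfrak v_2$ and $\mathfrak z_2$ be the orthogonal complements of $\mathfrak v_1$ and $\mathfrak z_1$, and write $n_i=\dim\mathfrak v_i$ and $m_i=\dim\mathfrak z_i$. If $m_2=0$, then $p=1$ and $c\le n$.

If $m_2>0$, a conormal in $\mathfrak z_2$ gives $p=(1+\sigma^2)^{m_1+1}$. Then $\Theta$ has zeros of order $m_1+1$ at $\pm\pi i/2$, of order $c-1$ at $0$, and of order $2Q-(c-1)-2(m_1+1)$ at $\pi i$. Equation \eqref{eq:Cartan} at $\pi i/2$ says that the last two orders are equal. As $c=n_2+m_2$, this means $n_1=n_2$.

For a unit vector $z\in\mathfrak z_2$, we have $J_z\mathfrak v_1\subset\mathfrak v_2$, because $\mathfrak h$ is a subalgebra. So $J_z\mathfrak v_2=\mathfrak v_1$. A conormal in $\mathfrak v_2$ now gives $p=(1+\sigma^2)^{m_2}$. Hence $m_2=m_1+1=(m+1)/2$ and $c=(n+m+1)/2$. The density is a multiple of $\sinh^{c-1}r\cosh^{(m+1)/2}r$, which is case (II).
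\end{proof}

\section{Spaces with two-dimensional center}\label{sec:two}

Let $m=2$. By Main Theorem \ref{thm:A}, we have $p=1$. In view of Lemma \ref{lem:flat}, we may assume $\dim\Sigma>0$ and $\nu_z\not\equiv0$. Let $j$ be the maximal rank of $\tau_\nu$.

\begin{proposition}\label{prop:j}
Under these assumptions, $j=0$.
\end{proposition}

\begin{proof}[Proof of Main Theorem \ref{thm:B}, assuming Proposition \ref{prop:j}]
By Lemma \ref{lem:ruled}, $\II=0$. So $\Sigma$ is affine, and it lies in the affine space $\tau(\cdot,y')=0$. After translating $y'$ to $o_{-1}$, we have $\Sigma=\{u\in u_0+\mathfrak u,\ q=\frac12\}\cap S$ with $u_0\perp\mathfrak u$. The vanishing of $\tau_\nu$ for the conormals $\nu=(w,1)$, $w\in\mathfrak u^\perp$, gives $B(\mathfrak u^\perp,\mathfrak u)=0$. Hence $\mathfrak u$ is a submodule. A translation by $-u_0$ and a dilation bring $\Sigma$ to the second form in \eqref{eq:known}.
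\end{proof}

The rest of this section proves Proposition \ref{prop:j}.

\subsection{The lift to a quaternionic vector space}
We have $\mathfrak v=\HH^k$, and $\V=\operatorname{span}(1,\mathbf i,\mathbf j)$ acts by left multiplication. On the left $\HH$-module $\mathbb E=\HH\oplus\HH^k\oplus\HH$, consider the forms
\[
\hp x{x'}=x_1\cdot\bar x_1'-x_0\bar x_2'-x_2\bar x_0',\qquad\langle x,x'\rangle=\Re\hp x{x'}.
\]
The real form has negative index $4$, and we call its negative vectors timelike. We shall often use the following fact.
\begin{equation}\label{eq:null}
\text{If $\zeta\neq0$ is null and $\hp x\zeta=0$, then $\langle x,x\rangle\ge0$, with equality only for $x\in\HH\zeta$.}
\end{equation}
Put $e_\infty=(0,0,1)$ and $Kx=x_0\kk e_\infty$. The operator $K$ is skew and $\HH$-linear.

The map $x\mapsto(x_0^{-1}x_1,\operatorname{pr}_\V x_0^{-1}x_2)$ sends $\{\langle x,x\rangle=-1\}$ onto $S$. Up to scale, it is the Hopf map onto $\HH\mathbf H^{k+1}$, followed by the Riemannian submersion whose fibers are the orbits of $K$. The volume element of its fibers is proportional to $|x_0|^2=1/(2t)$.

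Let $\hat\Sigma$ be the cone over the preimage of $\Sigma$. Take a generic $y\in\hat\Sigma$ and a generic normal vector $y'$ at $y$, with shape operator $A$. The densities of the tubes about $\hat\Sigma$ and $\Sigma$ differ by the volume element of the fibers. Hence $p=1$ becomes
\begin{equation}\label{eq:charpol}
\det(1-\sigma A)=|y_0+\sigma y_0'|^2/|y_0|^2.
\end{equation}
Since $\nu_z\neq0$, the roots are not real. So $A$ has an invariant Lorentzian plane and is nilpotent on its orthogonal complement.

\begin{lemma}\label{lem:Jordan}
We have $\rk A=2j+2$. Every nilpotent Jordan block of $A$ of size $L>1$ has odd size and negative index $(L-1)/2$, and these indices add up to $j$.
\end{lemma}
\begin{proof}
The map $X\mapsto\hp X{y'}$ on $T_y\hat\Sigma$ has rank $j+1$, because it is $\tau_\nu$ together with the direction of $K$. For $a\in\HH$, the vector $A(ay)$ is minus the tangential part of $ay'$. So $A|_{\HH y}$ has rank $j+1$. The form $\langle A\cdot,\cdot\rangle$ vanishes on $\HH y$, which gives $\rk A\ge2j+2$.

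Split off the Lorentzian plane and the negative definite space $\HH y\cap\ker A$ of dimension $3-j$. What remains has negative index $j$. It is an orthogonal sum of Jordan blocks \cite{GLR}, and a block of size $L$ has index at least $\lfloor L/2\rfloor$. Thus
\[
2j+2\le\rk A=2+\sum(L-1)\le2+2\sum\lfloor L/2\rfloor\le2+2j,
\]
and equality holds throughout.
\end{proof}

Assume from now on that $j>0$. The blocks of size greater than $1$ then have sizes $(3)$, $(3,3)$ or $(5)$.

Near the chosen pair, the normal vectors $y'$ sweep out an analytic submanifold $M\subset\mathbb E$, locally invariant under $\HH^*$ and the flow of $K$. The pairs $(y',y)$ form an open subset of its normal bundle. The tangent space, the normal space and the radical of $M$ are
\[
T=\im A\oplus N_y\hat\Sigma,\qquad N=\ker A,\qquad Z=T\cap N.
\]
We shrink $M$ so that all ranks occurring below are constant.

For $y\in N$ and $X,Y\in T$, put $\II_y(X,Y)=\langle\partial_XY,y\rangle$ and $\tau_yX=\hp Xy\in\Im\HH$. For the chosen $y$, we have
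\[
\II_y(AX_1+n_1,AX_2+n_2)=\langle AX_1,X_2\rangle\qquad(n_1,n_2\in N_y\hat\Sigma).
\]
This formula holds for an open set of timelike $y\in N$, and it has the following consequences. We write $g$ for the metric of $T$.
\begin{enumerate}[label=(\alph*)]
\item For $y\in N$, we have $\rk\tau_y\le j+1$, with equality for generic $y$. If equality holds, then $\II_y$ vanishes on $\ker\tau_y$. Indeed, $\rk\II_y\le 2j+2$, the space $\HH y'$ is $\II_y$-isotropic, and $\ker\tau_y$ is its $\II_y$-orthogonal space.
\item For $y\in N$, we have $\det(g-\II_y)=\kappa(y)\,|y_0+y_0'|^2$, where $\kappa$ is a non-zero homogeneous polynomial of degree $2j$. This follows from \eqref{eq:charpol}.
\item $\II(Z,Z)=0$. For $\zeta\in Z$, define $W_y\zeta\in T/Z$ by $\langle W_y\zeta,X\rangle=\II_y(\zeta,X)$. If $\zeta=A^{L-1}X$ ends a block of size $L$, then $W_y\zeta=A^{L-2}X$. This vector is positive for $L=3$ and null for $L=5$.
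\end{enumerate}

\subsection{Null lines}
Let $\zeta$ be a section of $Z$. By (c), $\partial_\zeta\zeta$ is tangent. It is also normal, since $\langle\partial_\zeta\zeta,X\rangle=-\langle\zeta,\partial_X\zeta\rangle=0$ for tangent fields $X$. Hence the lines $y'+s\zeta$ lie locally in $M$ and remain tangent to $Z$.

Along such a line, the tangent spaces consist of the vectors $J(s)=X+sX'$, where $X'=\partial_X\zeta$. At each of its points, define $D\colon T\to\mathbb E$ by $DJ(s)=X'$. The form $\langle DX,Y\rangle=-\II_\zeta(X,Y)$ is symmetric.

\begin{lemma}\label{lem:line}
Let $y(s)$ be an analytic normal field along the line, with $\dot y$ tangent and $\langle y,y\rangle\le0$. Assume that $y(s)\in Z$ for all $s$, or that $W_{\tilde y}\zeta$ is null for all normal vectors $\tilde y$ along the line. Then all derivatives $y^{(i)}$, $i\geq1$, are tangent, and $y(s)\in\HH\zeta$.
\end{lemma}
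\begin{proof}
Every normal field $\tilde y$ satisfies $\langle\tilde y^{(i)},J\rangle=-i\langle\tilde y^{(i-1)},DJ\rangle$. We show by induction that $y^{(i)}$ is tangent and orthogonal to $\dot{\tilde y}$ for all normal fields $\tilde y$. This holds for $i=0$ under the first assumption, and for $i=1$ under the second.

Suppose that it holds for $i$. Then $y^{(i+1)}$ and $Dy^{(i)}$ are tangent, and $y^{(i+1)}\equiv-(i+1)Dy^{(i)}$ modulo $Z$. Since $\dot{\tilde y}\perp Z$, we get
\[
\langle y^{(i+1)},\dot{\tilde y}\rangle=-\langle y^{(i)},\ddot{\tilde y}\rangle=2\langle Dy^{(i)},\dot{\tilde y}\rangle=-\tfrac2{i+1}\langle y^{(i+1)},\dot{\tilde y}\rangle .
\]
So this number is zero, which completes the induction.

By Taylor's formula, $\langle y(s),y(s')\rangle$ is a non-positive constant. Hence the span $\mathcal U$ of the vectors $y(s)$ is negative semi-definite. By \eqref{eq:null}, the kernel of $\hp\cdot\zeta$ on $\mathcal U$ lies in $\HH\zeta$, where $\hp\cdot{y'}$ vanishes. Thus $\hp\cdot{y'}=\Gamma\hp\cdot\zeta$ on $\mathcal U$ for some real linear map $\Gamma$. The relation $\hp{y(s)}{y'+s\zeta}=0$ now reads $(\Gamma+s)\hp{y(s)}\zeta=0$. Therefore $\hp{y(s)}\zeta=0$ for all but finitely many $s$, and \eqref{eq:null} completes the proof.
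\end{proof}

Any timelike normal vector extends to a normal field with $\dot y$ tangent. Hence the lemma and (c) exclude a block of size $5$. Thus $\dim Z=j$, and $T/Z$ is Lorentzian. The lemma also shows that $Z\subset\HH\zeta$ for any non-zero $\zeta\in Z$.

We normalize the base point by $y_0'=1$, and put $\xi=Ky'=\kk e_\infty$. This is a null tangent vector which is not in $Z$. Note that $\zeta_0\ne0$, because $\hp\zeta{y'}=0$. As $T/Z$ is Lorentzian, $T\cap\HH e_\infty=\R\xi$. Equivalently, $y\mapsto y_0$ maps $N$ onto $\V$. Since $\partial_X(Ky')=KX$, we have
\begin{equation}\label{eq:xi}
\tau_y\xi=-\kk\bar y_0,\qquad\langle\xi,X\rangle=\Re(X_0\kk),\qquad\II_y(\xi,X)=-\Re(X_0\kk\bar y_0).
\end{equation}

\subsection{The case \texorpdfstring{$j=1$}{j=1}}
Let $\zeta$ span $Z$, and put $\gamma=\tau_y\zeta$. Suppose $b\zeta\in T$ with $0\ne b\in\Im\HH$. Then for generic $y$, the image of $\tau_y$ is $\operatorname{span}(\gamma,b\gamma)=b^\perp\cap\Im\HH$. This is impossible, since $\tau_y\xi$ takes all imaginary values. Hence $T\cap\HH\zeta=Z$, and $\gamma$ takes all imaginary values.

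By (a), the determinant of the images of $X,\zeta,\xi$ under $\tau_{y+s\zeta}$ vanishes. Its coefficient of $s^2$ shows that $\tau_\zeta X$ is a multiple of $\tau_\zeta\xi$. So $T=T_1\oplus\R\xi$ with $T_1=\ker\tau_\zeta$, and $T_1/Z$ is positive definite by \eqref{eq:null}.

Let $X\in T_1$, and let $y$ be generic. For large $s$, we have $X-p_s\zeta-q_s\xi\in\ker\tau_{y+s\zeta}$, with $p_s$ bounded and $q_s\to0$. Letting $s\to\infty$ in (a) gives $\II_\zeta(X,X)=0$.

Now differentiate this identity along the null line. Extend $X$ to the field $X+sX'+c(s)(\xi+s\xi')$ in $T_1$, where $c(0)=0$. We obtain that $X'+\dot c(0)\xi$ is null. This vector lies in the kernel of $\hp\cdot\zeta$, so it belongs to $\HH\zeta$. Also $\hp{X'}{y'}=-\hp\zeta X=0$, which forces $\dot c(0)=0$. Thus
\[
\partial_X\zeta\in\HH\zeta\qquad\text{for }X\in T_1.
\]

It follows that $\II_y$ vanishes on $T_1$ for all $y$ in $N\cap\HH\zeta=\{y\in\HH\zeta:y_0\in\V\}$. For these $y$, the row of $\zeta$ in $g-\II_y$ has a single entry, and $\det(g-\II_y)=C\Re(\zeta_0\kk\bar y_0)^2$ with $C\ne0$. By (b), this is divisible by $|1+y_0|^2$. So it vanishes identically, and $\zeta_0$ is real.

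We can therefore choose the section $\zeta$ so that $\zeta_0=y_0'$ on $M$. Then $\partial_X\zeta=X_0\zeta$ for $X\in T_1$, and
\[
\II_y(\zeta,X)=\Re(X_0\gamma)\qquad\text{for all }X\in T.
\]
Choose $y\in N$ with $\gamma\notin\R\kk$. By adding an element of $N\cap\HH\zeta$, arrange that $\kk(1+\bar y_0)=\gamma$. By \eqref{eq:xi}, $\xi+\zeta$ lies in the kernel of $g-\II_y$, so $\kappa(y)=0$.

On the other hand, the terms of lowest degree in (b) show that $\kappa(y)$ is a fixed non-zero multiple of $\langle W_y\zeta,W_y\zeta\rangle$. The vector $W_y\zeta$ is orthogonal to $\xi$ and is not a multiple of it. In the Lorentzian space $T/Z$, such a vector is positive. This is a contradiction.

\subsection{The case \texorpdfstring{$j=2$}{j=2}}
Let $\zeta_1,\zeta_2$ be sections spanning $Z$, and let $e\in\HH\zeta_1$ be the vector with $e_0=1$.

\begin{lemma}\label{lem:radial}
We have $e\in Z$, and $Z$ is constant along the null lines.
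\end{lemma}
\begin{proof}
By Lemma \ref{lem:line}, $W=\partial_{\zeta_1}\zeta_2$ lies in the null subspace $\mathcal Z=T\cap\HH e$. As $T/Z$ is Lorentzian, an element of $\mathcal Z$ belongs to $Z$ if and only if it is orthogonal to $\xi$. Furthermore, $\langle W,\xi\rangle=-\langle\zeta_2,K\zeta_1\rangle$, and this vanishes exactly when the plane $\{\zeta_0:\zeta\in Z\}\subset\V$ contains $1$. So the conditions $W\in Z$ and $e\in Z$ are equivalent.

Suppose that they fail. Then $\mathcal Z=Z\oplus\R W$. By Lemma \ref{lem:line}, $\mathcal Z$ is constant in the directions of $Z$. It is then also constant in the direction of $[\zeta_1,\zeta_2]$, which is congruent to $2W$ modulo $Z$. Hence $\II(\mathcal Z,\mathcal Z)=0$.

For timelike $y\in N$, the map $\tau_y\colon\mathcal Z\to\Im\HH$ is bijective. Put $\eta=\kk\bar y_0\in\Im\HH$, and choose $\lambda e\in\mathcal Z$ with $\tau_y(\lambda e)=\tau_y\xi$. Thus $\lambda=-\eta\hp ey^{-1}$. By (a) and \eqref{eq:xi},
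\[
0=\II_y(\xi,\lambda e)=-\Re(\lambda\eta)=\eta^2\Re\bigl(\hp ey^{-1}\bigr).
\]
So $e$ is orthogonal to $N$, that is, $e\in\mathcal Z$. As $e\perp\xi$, we get $e\in Z$, a contradiction.
\end{proof}

Thus $Z$ is spanned on $M$ by $y_0'e$ and $y_0'ae$, where $a$ is a function whose values are unit imaginary elements of $\V$. Both $a$ and $e$ are $\HH^*$-invariant. The lemma also gives $\II_\zeta(Z,\cdot)=0$ for $\zeta\in Z$.

Denote the value of $a$ at the base point by $i$, and put $\C=\R+\R i$. Then $Z=\C e$. Let $(\cdot,\cdot)$ be the $\C$-component of $\hp\cdot\cdot$. It is a Hermitian form for left multiplication by $\C$. Decompose $\mathbb E=\HH e\oplus\mathbb E_\flat\oplus\HH e_\infty$, where $\mathbb E_\flat$ is the positive definite orthogonal complement of the other two summands. Write $y'=e+v$ with $v\in\mathbb E_\flat$. Then
\[
T=\C e\oplus\HH y'\oplus T_2,\qquad T_2=\{X\in T: X_0=0,\ (X,v)=0\}.
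\]
Vectors $X\in T_2$ and $y\in N$ have the form
\[
X=X_\flat+\mu\kk e_\infty,\qquad y=y_0e+y_\flat+\gamma\kk e_\infty,\qquad y_0\in\C+\beta i\kk,\qquad\hp{y_\flat}v=\gamma\kk,
\]
with $\mu,\gamma\in\C$ and $\beta\in\R$. The linear forms $\beta$ and $\gamma$ on $N$ are non-zero. Let $\ell(X)$ be the $i$-component of $\tau_yX$. Then
\begin{equation}\label{eq:P}
i\ell(X)=(X,y)=P+i\beta\mu,\qquad\text{where }P=(X_\flat,y_\flat).
\end{equation}

For $X\in T_2$, write $\partial_Xe=w+\omega\kk e_\infty$ and $\partial_Xa=\phi\, i\kk$, where $w\in\mathbb E_\flat$, $\omega\in\C$ and $\phi\in\R$. Differentiating $\hp{y'}e=0$ gives $\hp wv=(\omega-\mu)\kk$. For $X=\xi$, we have $\mu=\omega=1$, while $X_\flat$, $w$ and $\phi$ vanish. Differentiating the two sections of $Z$ gives, for $\alpha,b\in\C$,
\begin{align}
\II_y(\alpha e,X+b\kk y')&=\Re\alpha(L-\bar b\gamma),& L&=(w,y_\flat)+i\beta\omega+i\phi\Im\gamma,\label{eq:L}\\
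\II_{\alpha e}(X+b\kk y',X+b\kk y')&=\Re\alpha\bigl(2\mu\bar b-\cB(X,X)\bigr),&\cB(X,\tilde X)&=(w,\tilde X_\flat)+i\phi\Im\tilde\mu.\label{eq:B}
\end{align}
Here $\Re(\alpha\cB)=-\II_{\alpha e}$ on $T_2$, so $\cB$ is symmetric. Put
\[
R=L-i\ell=(w-X_\flat,y_\flat)+i\beta(\omega-\mu)+i\phi\Im\gamma.
\]

For generic $y$, let $\mathcal K=\{X\in T:\II_y(Z,X)=0\}/Z$. By \eqref{eq:L}, it is spanned by $\C y'$ and the vectors $\hat X=X+b\kk y'$, where $X\in T_2$ and $\bar b=L/\gamma$. As $\tau_yZ=\C\kk$, every vector in $\ker\ell$ is congruent modulo $Z$ to one in $\ker\tau_y$. In particular, $g$ is positive definite on $\mathcal K\cap\ker\ell$.

\begin{lemma}\label{lem:two}
For all $X\in T_2$ and $y\in N$, we have
\begin{equation}\label{eq:star}
\beta\gamma\,\cB(X,X)=2iPR.
\end{equation}
For generic $y$, the linear form $(R-P)/\gamma$ on $T_2\cap\ker\ell$ is non-zero, and it is isotropic for the complex bilinear dual of the metric $g(\hat X,\hat X)$. In particular, it has real rank $2$.
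\end{lemma}
\begin{proof}
Adding $\alpha e$ to $y$ changes neither $\ell$ nor $\mathcal K$. Apply (a) to $y+s\alpha e$ and take the coefficient of $s$. This shows that $\II_{\alpha e}$ vanishes on $\mathcal K\cap\ker\ell$. By \eqref{eq:B}, this means that $\gamma\cB(X,X)=2\mu L$ whenever $\ell(X)=0$. Substituting $X-(\ell(X)/\beta)\xi$ for $X$ and using \eqref{eq:P}, we obtain \eqref{eq:star}.

Expand the determinant in (b) along the rows and columns of $Z$. It equals $C(y)\det_{\mathcal K}(g-\II_y)$, where $C$ is homogeneous of degree $4$ and is not changed by adding $\alpha e$ to $y$. Apply this to $\varepsilon y+\alpha e$ and let $\varepsilon\to0$. We get
\[
\det\nolimits_{\mathcal K}(g-\II_{\alpha e})=|1+\alpha|^2\det\nolimits_{\mathcal K}g,\qquad\det\nolimits_{\mathcal K}g\neq0.
\]
Since $\II_{\alpha e}$ vanishes on the hyperplane $\ker\ell$, the quadratic part of the left side is a non-zero multiple of the squared norm of $\II_{\alpha e}(\hat\xi,\cdot)$ on that hyperplane. This covector vanishes on $\C y'$. By \eqref{eq:P} and \eqref{eq:B}, its value on $\hat X$ is $\Re(\alpha(R-P)/\gamma)$. So its squared norm is a positive multiple of $|\alpha|^2$, which is the second claim.
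\end{proof}

\begin{lemma}\label{lem:Bzero}
The form $\cB$ vanishes.
\end{lemma}
\begin{proof}
Suppose not. By \eqref{eq:star} and unique factorization, one of $P$ and $R$ is divisible by $\beta$, and the other by $\gamma$.

\noindent\textbf{Case 1: $\gamma\notin\C\beta$, $P=\beta P_1$ and $R=\gamma R_1$.} By \eqref{eq:P}, $\ker\beta$ is a complex subspace of $N$. On it, $\gamma$ is a non-zero complex linear form, and the complex linear part of $R$ as a function of $y$ is $\phi\gamma/2$. Hence $R_1=\phi/2$.

The space $T_2\cap\ker\ell$ does not depend on $y$. Neither does its metric, since $b=\phi/2$ there. By Lemma \ref{lem:two}, the form $\phi/2-(\beta/\gamma)P_1$ is isotropic for an open set of values of $\beta/\gamma$, and hence for all values. So the real form $\phi$ is isotropic, and it vanishes on $\ker\ell$. As $\phi(\xi)=0$, we get $\phi=0$. Then $R=0$, a contradiction.

\noindent\textbf{Case 2: $\gamma\notin\C\beta$, $P=\gamma P_1$ and $R=\beta R_1$.} The real part of \eqref{eq:P} is
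\[
\Re(\gamma P_1(X))=\beta\Im\mu(X).
\]
Taking $P_1(X)\neq0$, we find a tangent vector $x\kk e+s\,i\kk e_\infty$ with $0\neq x\in\C$ and $s\in\R$. Subtracting $x\kk y'$ gives an element of $T_2$ with $P=-x\bar\gamma$. Hence $\bar\gamma\in\C\gamma$, so $\gamma$ has real rank $1$. As $\gamma\notin\C\beta$, the displayed relation forces $\Im\mu=0$ on $T_2$.

Therefore $y=y_0'a\kk e$ is a normal field on $M$. Its derivative along $\alpha e$ is $\alpha i\kk e$, so $\II_y(\alpha e,X)=\Re(\alpha i\mu)$. For this $y$, we have $\beta=1$ and $L=i\mu=i\ell$. Thus $R_1=0$, a contradiction.

\noindent\textbf{Case 3: $\gamma\in\C\beta$.} Now $P$ vanishes on $\ker\beta$, so $N_0=N\cap\mathbb E_\flat$ is a complex subspace. We can write
\[
N=Z\oplus N_0\oplus\R y,\qquad y=i\kk e+\eta+\gamma\kk e_\infty,\qquad\eta\perp N_0.
\]
This $y$ must be timelike, so $|\eta|^2-2\Im\gamma<0$. The map $X\mapsto X_\flat$ identifies $T_2/\R\xi$ with the complex space $U=\mathbb E_\flat\ominus(\C v\oplus N_0)$. This space contains $\eta$ and $\kk v$. We have
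\[
P=(X,\eta),\qquad\Im\mu=\Re(X,\eta),\qquad\gamma=(\eta,\kk v),\qquad\omega-\mu=(w,\kk v).
\]
Write $\phi(X)=(X,\varphi)+(\varphi,X)$ with $\varphi\in U$.

By \eqref{eq:star}, $\cB(X,X)$ is divisible by $(X,\eta)$, so $\cB$ has no part of type $(0,2)$. By \eqref{eq:B}, the antilinear part of $X\mapsto\operatorname{pr}_Uw$ is therefore $-\frac i2(\varphi,X)\eta$. The part of $\cB(X,\tilde X)$ which is complex linear in $\tilde X$ is $\frac i2\phi(X)(\tilde X,\eta)$. So the symmetry of $\cB$ gives
\[
\cB(X,X)=i(X,\eta)\bigl[(\varphi,X)+\tfrac12(X,\varphi)\bigr].
\]
By \eqref{eq:star}, the antilinear part of $R$ is $\frac\gamma2(\varphi,X)$. By the definition of $R$, the same part equals
\[
\bigl(-\tfrac i2|\eta|^2+\tfrac\gamma2+i\Im\gamma\bigr)(\varphi,X).
\]
Since $|\eta|^2\ne2\Im\gamma$, we get $\varphi=0$. Hence $\cB=0$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:j}]
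By Lemma \ref{lem:Bzero}, $\II_e$ vanishes on $\{X\in T:X_0=0\}$ at every point of $M$. For $X\in T_2$, the tangent field $X+s\partial_Xe$ along the line $y'+se$ has zero $0$-component. Therefore $\langle X+s\partial_Xe,\partial_Xe\rangle=0$ for all small $s$, which gives $w=0$.

Then $\omega=\mu$ and $R=-P+i\phi\Im\gamma$. By \eqref{eq:star}, one of $P$ and $R$ vanishes identically. In either case, $R-P$ is purely imaginary, which contradicts Lemma \ref{lem:two}. So $j\ne2$. The case $j=1$ has already been excluded, and therefore $j=0$.
\end{proof}

\section{Miscellaneous further results}\label{sec:misc}

\subsection{Reduction to the equations of Csik\'os and Horv\'ath}
The special form of the Laplace and transnormality conditions was derived in \cite{CH2} from the polynomial hypothesis. For even $m$, it holds for every family, after a change of parameter.

\begin{corollary}
If $m$ is even, then every isoparametric family in $S$, other than a family of horospheres, consists of the components of the level sets of a function $F$ satisfying
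\[
|\nabla F|^2=F^2-1,\qquad\Delta F=(Q+1)F+c-1-Q.
\]
\end{corollary}
\begin{proof}
Take $F=\cosh d(\cdot,\Sigma)$ and apply Main Theorem \ref{thm:A}.
\end{proof}

\subsection{Centers of dimension \texorpdfstring{$3$ and $7$}{3 and 7}}
The conclusion of Main Theorem \ref{thm:B} fails for these values of $m$, even for families of type (I). The construction below parallels the totally geodesic submanifolds which are not subgroups, described by S.~Kim, Y.~Nikolayevsky, and J.~H.~Park \cite{KNP}.

\begin{proposition}
Let $S$ be non-symmetric with $m\in\{3,7\}$. Let $\mathfrak v_+$ be an irreducible submodule of $\mathfrak v$, and let $\mathfrak u$ be a non-zero proper subspace of $\mathfrak v_+$. Then the tubes about $\Sigma=\{u\in q\mathfrak u\}\cap S$ form an isoparametric family of type \emph{(I)}, and $\Sigma$ is not congruent to any of the submanifolds \eqref{eq:known}.
\end{proposition}
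\begin{proof}
The Damek--Ricci space $S_+=\{u\in\mathfrak v_+\}\cap S$ is symmetric, so $(u,q)\mapsto(q^{-1}u,q^{-1})$ is an isometry of $S_+$ \cite{CDKR}. It maps $\{u\in\mathfrak u\}$ onto $\Sigma$. Hence $\det\cH_\pi=1$ for the conormals of $\Sigma$ in $S_+$. Adding an element of $\mathfrak v_+^\perp$ to $\pi$ does not change \eqref{eq:H}, because $B(\mathfrak v_+^\perp,\mathfrak v_+)=0$. So $p=1$ in $S$ as well, and the tubes are isoparametric by Lemma \ref{lem:H}.

The tangent space of $\Sigma$ at $(0,q)$ is $q\mathfrak u\oplus\V$. It depends on $q$, since $\mathfrak u$ is not a submodule. Thus $\Sigma$ is not affine in Siegel coordinates. The isometry group of a non-symmetric Damek--Ricci space is generated by left translations and orthogonal automorphisms \cite{Damek}. These maps are affine, and so are the submanifolds \eqref{eq:known}.
\end{proof}

\end{document}
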